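# Global phase boundaries of the dilute supersolid of two-dimensional dipolar bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-dimensional bosons with perpendicular dipoles and two- and three-body contact interactions, minimizing the Gross-Pitaevskii energy over all wavefunctions. A sum-of-squares identity encloses the freezing line between two elementary curves that touch at the four-critical point. We bound the collapse threshold from both sides and find that it lies below the accepted numerical value. We prove that every ground state between the vacuum and the uniform phase is modulated and superfluid. Near the four-critical point we obtain the exact phase boundaries, whose coefficients differ from the variational ones by factors of 2.0 and 4.7.

---

Supersolids have been produced in gases of magnetic atoms [1,2], and a recent experiment has resolved the competition between triangular and stripe order [3]. Such a competition was predicted by Lu, Li, Petrov and Shlyapnikov [4] for a dilute two-dimensional gas of dipoles held against collapse by three-body repulsion [5]. Using single-harmonic trial states and numerical minimization, they found uniform, triangular, stripe and honeycomb phases meeting at a four-critical point. They also found collapse at a dimensionless coupling $\gamma\approx0.88$. A similar diagram was later obtained for condensates stabilized by quantum fluctuations [6,7].

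These methods bound the energy only from above, so they cannot exclude a lower state of different structure or much larger amplitude. This matters here, because the kinetic, dipolar and three-body energies grow at the same rate during collapse. The closest rigorous work is by Lewin and Nam [8], who proved the existence of a freezing transition and volume-independent density bounds in Gross-Pitaevskii (GP) theory. They assume an integrable superstable pair potential, possibly with a repulsive contact part, which excludes the present model.

In this Letter we minimize the GP energy of Ref. [4] without an ansatz. We obtain (A) global bounds on the freezing and collapse lines, exact at the four-critical point, (B) modulation and superfluidity throughout the nonuniform region, and (C) the exact leading-order phase diagram around that point. The longer proofs are in the Supplementary Material.

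The grand potential density is

$$
\Omega=\Big\langle \frac{\hbar^2}{2m}|\nabla\psi|^2-\pi d^2\rho\Lambda\rho+\frac{g_2}{2}\rho^2+\frac{g_3}{6}\rho^3-\mu\rho\Big\rangle . \tag{1}
$$

Here $\rho=|\psi|^2$, $g_3>0$, the operator $\Lambda$ multiplies each Fourier component by $|\mathbf k|$, and brackets denote the average over a periodic cell. We take the infimum over all cells and all $\psi$. This equals the $L\to\infty$ limit of the infimum in an $L\times L$ periodic box, since any periodic state fits that box after a strain of order $1/L$. Replacing $\psi$ by $|\psi|$ does not raise $\Omega$, so we take $\psi\ge0$. As in Ref. [4], $r_*=md^2/\hbar^2$ and $\gamma=4\pi^2\hbar^2r_*^2/mg_3$.

The lowest constant state is either the vacuum or a uniform superfluid of density $n$, with $\mu=g_2n+g_3n^2/2$ and $s\equiv g_2/g_3n\ge-2/3$. Measure $\rho$ in units of $n$ and lengths in units of $1/2\pi nr_*$. Then $\Omega$ exceeds its uniform value by $\gamma g_3n^3F/2$, where

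$$
F=K-D+\frac{T_s}{3\gamma},\quad K=\langle|\nabla\psi|^2\rangle,\quad D=\langle\rho\Lambda\rho\rangle,\quad T_s=\langle(\rho-1)^2(\rho+2+3s)\rangle . \tag{2}
$$

We define two thresholds as infima over nonconstant states:

$$
\gamma_f(s)=\inf\frac{4KT_s}{3D^2},\qquad \gamma_c=\inf\frac{4K\langle\rho^3\rangle}{3D^2}. \tag{3}
$$

A contraction by $\lambda$ multiplies $K$ by $\lambda^2$ and $D$ by $\lambda$. Optimizing over $\lambda$ shows that the uniform state is a ground state exactly when $\gamma\le\gamma_f(s)$. As an infimum of nondecreasing affine functions, the freezing line $\gamma_f(s)$ is concave and nondecreasing.

The definition of $\gamma_c$ gives

$$
D\le\sqrt{\gamma/\gamma_c}\,\big(K+\langle\rho^3\rangle/3\gamma\big), \tag{4}
$$

so $\Omega$ is bounded below for $\gamma<\gamma_c$. For $\gamma>\gamma_c$ some state has $K-D+\langle\rho^3\rangle/3\gamma<0$. The scaling $\rho\to\lambda\rho(\lambda\mathbf r)$ multiplies this quantity by $\lambda^3$, while the other terms grow at most as $\lambda^2$. The gas then collapses, and therefore $\gamma_f\le\gamma_c$.

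**(A)** *For $-1/2\le s\le0$,*

$$
\frac34\,\frac{(1+s)^3}{1+3s+3s^2}\le\gamma_f(s)\le1+s . \tag{5}
$$

*Both bounds equal $2/3$ at $s=-1/3$. At every other $s\ge-2/3$ one has $\gamma_f(s)<1+s$. Moreover $\gamma_f(-2/3)=0$, and*

$$
0.810\ldots=\frac{8}{\pi^2}\le\gamma_f(0)\le\gamma_c\le\frac9{35}\left[\frac{\Gamma(3/4)}{\Gamma(5/4)}\right]^4=0.859\ldots \tag{6}
$$

To prove this, write $\delta_hf=f(\mathbf r+\mathbf h)-f(\mathbf r)$ and use

$$
\langle f\Lambda g\rangle=\int\frac{d^2h}{4\pi h^3}\langle\delta_hf\,\delta_hg\rangle,\qquad Q[\psi]\equiv\int\frac{d^2h}{4\pi h^3}\langle(\delta_h\psi)^4\rangle\ge0 . \tag{7}
$$

The identity $3(x^2-y^2)^2=4(x-y)(x^3-y^3)-(x-y)^4$, which underlies a case of the Stroock-Varopoulos inequality [9], gives

$$
3D=4\langle\psi^3\Lambda\psi\rangle-Q . \tag{8}
$$

The dipolar term is now linear in $\Lambda\psi$, while $K=\langle(\Lambda\psi)^2\rangle$ and $\langle\Lambda\psi\rangle=0$. Completing the square yields our central identity,

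$$
F=\langle\mathcal R^2\rangle+\tfrac13Q+\langle(\psi-1)^2P\rangle, \tag{9}
$$

$$
\mathcal R=\Lambda\psi-\tfrac23(\psi^3-1),\qquad P=\frac{(\psi+1)^2(\psi^2+2+3s)}{3\gamma}-\frac49(\psi^2+\psi+1)^2 .
$$

When $\gamma$ equals the left side of Eq. (5), the polynomial factorizes:

$$
P=\frac{4\,(s\psi+1+2s)^2\,[-s\psi^2+2(1+s)\psi+1+2s]}{9(1+s)^3}.
$$

This is nonnegative for $\psi\ge0$ and $-1/2\le s\le0$, which proves the lower bound. The upper bound is the roton instability, reached by a weak modulation with $k=2$.

At $s=-1/3$, $\gamma=2/3$ we have $P=(\psi-1)^2(\psi^2+4\psi+1)/18$. Put $v=\psi-1$, $u=\rho-1$, and

$$
\varepsilon=\frac{1+s}{\gamma}-1,\qquad b=\frac1{3\gamma}-\frac12 .
$$

For all parameters, Eq. (9) then reads

$$
F=\langle\mathcal R^2\rangle+\tfrac13Q+\tfrac1{18}\langle v^4(6+6v+v^2)\rangle+\varepsilon\langle u^2\rangle+b\langle u^3\rangle, \tag{10}
$$

with $\mathcal R=(\Lambda-2)v-2v^2-\tfrac23v^3$. Since $v\ge-1$, the first three terms are nonnegative. At the four-critical point $\varepsilon=b=0$, the uniform state is thus the unique ground state, although its roton gap vanishes.

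Elsewhere on the roton line, $\varepsilon=0$ and $b\ne0$. Take $v=t\sum_j\cos\mathbf k_j\!\cdot\mathbf r$ with three vectors of length 2 summing to zero. Then $F=12bt^3+O(t^4)$, which can be made negative, so $\gamma_f<1+s$.

At $s=-2/3$, let $\rho$ alternate between 0 and 1 in stripes of period $\ell$ with fixed smooth walls. Then $K$ and $T_s$ are $O(1/\ell)$, while Eq. (7) gives $D\ge c\,(\ln\ell)/\ell$. Hence $\gamma_f(-2/3)=0$. This logarithm is the one identified by Spivak and Kivelson [10].

For the lower bound in Eq. (6) we average over directions the estimate behind the square form of the Calogero-Sutherland collective-field energy [11]. Let $H_\theta$ be the Hilbert transform along the direction $\mathbf e_\theta$, and let $\rho'=\rho-\langle\rho\rangle$. For almost every $\theta$, the spectrum of $\rho'+iH_\theta\rho'$ lies in an open half-plane, so its square and cube have zero mean. It follows that

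$$
3\langle\rho(H_\theta\rho)^2\rangle=\langle\rho^3\rangle-\langle\rho\rangle^3\le T_0 ,
$$

where we used $x^3\ge3x-2$ for $x\ge0$. With $\partial_\theta=\mathbf e_\theta\cdot\nabla$, the Cauchy-Schwarz inequality gives

$$
\langle\rho\,|\partial_\theta|\,\rho\rangle=2\,|\langle\psi\,\partial_\theta\psi\,H_\theta\rho\rangle|\le2\langle(\partial_\theta\psi)^2\rangle^{1/2}(T_0/3)^{1/2}.
$$

The angular average of $|\mathbf k\cdot\mathbf e_\theta|$ is $2k/\pi$, and that of $\langle(\partial_\theta\psi)^2\rangle$ is $K/2$. Thus $D^2\le\pi^2KT_0/6$, that is, $\gamma_f(0)\ge8/\pi^2$.

For the upper bound take $\rho=(1+r^2)^{-3/4}$ in the plane. Its Fourier transform is $2\pi(2/k)^{1/4}\mathcal K_{1/4}(k)/\Gamma(3/4)$, where $\mathcal K$ is the modified Bessel function. Using $\int_0^\infty k^{3/2}\mathcal K_{1/4}^2\,dk=\sqrt2\,\Gamma(5/4)^2/3$ [12], we get

$$
\int|\nabla\psi|^2=\frac{3\pi}7,\qquad\int\rho^3=\frac{4\pi}5,\qquad\int\rho\Lambda\rho=\frac{4\pi}3\frac{\Gamma(5/4)^2}{\Gamma(3/4)^2}.
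$$

A distant smooth cutoff and a large box change these integrals arbitrarily little. Inserting them in Eq. (3) completes the proof of (A).

The value $\gamma\approx0.88$ of Ref. [4] therefore lies inside the collapse region. For $g_2\ge0$ and $\gamma\le8/\pi^2$, the uniform state is a ground state at every density.

For $g_2<0$, set $\tilde n=ng_3/|g_2|=-1/s$ and $\tilde\mu=\mu g_3/g_2^2$. By monotonicity there is a single freezing density $\tilde n_f$. It exceeds $3/2$ for every $\gamma>0$ and is finite for $\gamma<8/\pi^2$. For $3/8\le\gamma<3/4$, Eq. (5) becomes

$$
\frac1{1-\gamma}\le\tilde n_f\le1+\Big(\frac{4\gamma}{3-4\gamma}\Big)^{1/3}. \tag{11}
$$

For example, $2.50\le\tilde n_f\le2.59$ at $\gamma=0.6$, and $3.33\le\tilde n_f\le3.42$ at $\gamma=0.7$. At $\gamma=2/3$, $\tilde n_f=3$ exactly.

We now turn to the nonuniform states. The mean-field superfluid fraction along a unit vector $\mathbf e$ is [13]

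$$
f_{\mathbf e}=\min_\varphi\,\langle\rho\,|\mathbf e+\nabla\varphi|^2\rangle/\langle\rho\rangle,
$$

where $\varphi$ is periodic.

**(B)** *Let $\gamma<\gamma_c$, and suppose that no constant state attains $\inf\Omega$. There are $c,C>0$, independent of $L$, such that for large $L$ ground states exist and each of them has a constant phase and satisfies*

$$
c\le\rho\le C,\qquad\langle\rho^2\rangle-\langle\rho\rangle^2\ge c,\qquad f_x,f_y\ge c,\qquad f_x+f_y\le2-c. \tag{12}
$$

These states break translation invariance and have both a superfluid and a normal component in the thermodynamic limit.

For $g_2<0$, the hypothesis holds on the whole interval $\tilde\mu_v<\tilde\mu<\tilde\mu_f$ between the vacuum and the uniform phase. Indeed, Eq. (4) makes the vacuum the ground state at very negative $\mu$, and $\inf\Omega$ is nonincreasing in $\mu$. The constant states exchange order at $\tilde\mu=-3/8$, where $s=-2/3$, and there both are beaten by (A). The interval is thus nonempty for every $0<\gamma<\gamma_c$. The vacuum never borders the uniform phase, as the microemulsion argument recalled in Ref. [4] suggests.

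Finally, Eq. (10) determines the neighborhood of the four-critical point.

**(C)** *Let $\delta\to0$ with $\varepsilon/\delta^2\to\varepsilon_0$ and $b/\delta\to b_0$. Then*

$$
\frac{\inf F}{\delta^4}\to\min_{I\ge0}\min\Big\{8\varepsilon_0I+10I^2,\ \ 8\varepsilon_0I-\frac{32|b_0|}{\sqrt3}I^{3/2}+\Big(22-\frac{16}{\sqrt3}\Big)I^2\Big\}. \tag{13}
$$

*The first expression is attained by stripes. The second is attained by the triangular lattice for $b_0<0$ and by the honeycomb lattice for $b_0>0$. Furthermore,*

$$
\gamma_f(s)=1+s-\frac{6}{33-8\sqrt3}\Big(s+\frac13\Big)^2+o\big((s+\tfrac13)^2\big). \tag{14}
$$

Equation (13) has the form familiar from weak-crystallization theory [14], but the infimum here includes all states. Quasicrystalline and disordered patterns cannot do better at this order. Comparing the minima in Eq. (13) gives the boundaries

$$
\varepsilon=\frac{16\,b^2}{33-8\sqrt3}\approx0.836\,b^2\ \ \text{(uniform–lattice)},\qquad\varepsilon\approx-115.5\,b^2\ \ \text{(lattice–stripe)}.
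$$

The ansatz of Ref. [4] cannot cancel the second harmonics of $\mathcal R$. These add $8I^2$ and $40I^2/3$ to the two expressions in Eq. (13), changing the coefficients above to $0.409$ and $-24.7$. Its relative error therefore persists at arbitrarily small contrast.

In conclusion, we have established the stability and supersolid region of the model of Ref. [4] against all competing wavefunctions, and corrected its collapse threshold and critical phase boundaries. All statements concern the GP functional (1). We have not proved exact periodicity of the ground states. The precise value of $\gamma_c$ also remains open, as does the possibility of a supersolid with $g_2\ge0$ in the window $8/\pi^2<\gamma<\gamma_c$.

## Supplementary Material

We first prove the bounds in (B), then derive Eq. (13), and finally deduce Eq. (14).

### Derivation of the bounds on the density and superfluid fraction

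Rescale as in Eq. (2), using any reference density. The total grand potential in the box is

$$
G[\psi]=\int\big(|\nabla\psi|^2-\rho\Lambda\rho+W(\rho)\big),
$$

where $W$ is a cubic polynomial with $W(0)=0$ and leading term $\rho^3/3\gamma$. Constants below do not depend on $L$. By Eq. (4),

$$
G[\psi]\ge c\int(|\nabla\psi|^2+\rho^3)-C\,|\mathrm{supp}\,\psi| . \tag{S1}
$$

A minimizing sequence is thus bounded in $H^1$. Its densities are bounded in $W^{1,3/2}$ and hence compact in $H^{1/2}$, so a minimizer $\psi$ exists. We bound it by local energy comparison, a strategy also used in Ref. [8].

*Local energy.* Let $g=|\nabla\psi|^2+\rho^3+1$. Choose smooth $\chi,\eta$ with $\chi^2+\eta^2=1$, with $\chi=1$ on a disk $B_r$ and $\chi=0$ outside $B_{r+1}$. Let $A$ be the annulus between these disks, $\rho_1=\chi^2\rho$ and $\rho_2=\eta^2\rho$. Expanding $G[\psi]\le G[\eta\psi]$ gives

$$
G[\chi\psi]\le2\int\rho_1\Lambda\rho_2+C\int_Ag .
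$$

By Eq. (7), $\int f_1\Lambda f_2\le0$ whenever $f_1,f_2\ge0$ and $f_1f_2=0$. Take a cutoff $0\le\zeta\le1$ equal to 1 on $A$ and supported in an annulus $A'$ of width 3. Then

$$
\int\rho_1\Lambda\rho_2\le\int(\zeta^2\rho_1)\Lambda(\zeta^2\rho_2)\le C\int_{A'}g ,
$$

where the last step uses Cauchy-Schwarz and Eq. (4). With Eq. (S1), this gives $\int_{B_r}g\le C\int_{A'}g+Cr^2$. Averaging over $R\le r\le2R$,

$$
\int_{B_R}g\le\frac CR\int_{B_{3R}}g+CR^2 .
$$

Take the supremum over centers, and cover $B_{3R}$ by a fixed number of disks of radius $R$. For a large fixed $R$ the first term on the right is absorbed. Hence $\int g$ is uniformly bounded on unit disks.

*Upper bound.* The GP equation is $-\nabla^2\psi+V\psi=0$ with $V=W'(\rho)-2\Lambda\rho$. The local energy bound controls $W'(\rho)$ and $\nabla\rho$ in $L^{3/2}$ on unit disks. It also controls $\Lambda\rho$ there: the near part by the $L^{3/2}$ boundedness of Riesz transforms, and the far part by the $1/h^3$ decay of the kernel.

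We now apply Harnack's inequality [15]. In two dimensions it states that a nonnegative solution satisfies $\sup_{B_R}\psi\le C_R\inf_{B_R}\psi$, with $C_R$ depending only on $R$ and the local $L^p$ norm of $V$, for $p>1$. It follows that $0<\psi\le C$. Since the modulus of a complex minimizer is also a minimizer, and so is positive, its phase is constant.

*Lower bound.* By hypothesis, some smooth periodic state has $\Omega<0$. Cut it off at radius $R$ over a layer of unit width. The local terms take their bulk value up to $O(R)$. Keeping only pairs of points inside the disk in Eq. (7) shows that the dipolar gain is at least its bulk value minus $o(R^2)$. For large $R$ we obtain a smooth, compactly supported $\psi_0$ with $G[\psi_0]<0$ in the plane.

Suppose that a sequence of minimizers with $L\to\infty$ has $\psi\to0$ at some point, which we take as the origin. By Harnack's inequality, $\psi\to0$ on every fixed disk. Consider $\psi_1=(\rho+\psi_0^2)^{1/2}$. We have $|\nabla\psi_1|^2\le|\nabla\psi|^2+|\nabla\psi_0|^2$, and the $W$ terms are additive up to $o(1)$. Also $\int\rho\Lambda\psi_0^2\to0$ by dominated convergence, since $\Lambda\psi_0^2$ is integrable. Therefore

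$$
G[\psi_1]\le G[\psi]+G[\psi_0]+o(1)<G[\psi],
$$

a contradiction. Thus $\rho\ge c$.

*Modulation and flow.* Let $\Delta=\langle\rho^2\rangle-\langle\rho\rangle^2$ and $\rho_m=\max\rho$. For large $L$, the hypothesis gives $G/L^2\le\min W-c$, so $D-K\ge c$. On the other hand,

$$
D\le\langle|\nabla\rho|^2\rangle^{1/2}\Delta^{1/2}\le2(\rho_mK\Delta)^{1/2}\le K+\rho_m\Delta .
$$

Hence $\Delta\ge c/\rho_m$.

The definition of $f_{\mathbf e}$ gives $f_{\mathbf e}\ge\min\rho/\rho_m$. The trial phase $\varphi=-\rho_m^{-1}\,\mathbf e\cdot\nabla\,\nabla^{-2}(\rho-\langle\rho\rangle)$ gives

$$
f_{\mathbf e}\le1-\frac1{\rho_m\langle\rho\rangle}\sum_{\mathbf k\ne0}\frac{(\mathbf k\cdot\mathbf e)^2}{k^2}|\rho_{\mathbf k}|^2 .
$$

Summing over the two axes yields $f_x+f_y\le2-\Delta/(\rho_m\langle\rho\rangle)$. This proves (B).

### Derivation of the energy near the four-critical point

*Reduction to the roton ring.* For $v\ge-1$ one has $6+6v+v^2\ge(1+v^2)/2$. If $F\le0$ and $\delta$ is small, Eq. (10) and Young's inequality give

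$$
\langle\mathcal R^2\rangle+Q+\langle v^4+v^6\rangle\le C\delta^2\langle v^2\rangle\le C'\delta^4 , \tag{S2}
$$

where the last step uses $\langle v^2\rangle^2\le\langle v^4\rangle$.

Choose states with $F\le0$ within $\delta^5$ of the infimum, and set $w_\delta=v/\delta$. Then $\langle w_\delta^4\rangle$ and $\langle|\nabla w_\delta|^2\rangle$ are bounded, and $\langle[(\Lambda-2)w_\delta]^2\rangle=O(\delta^2)$.

Translate $w_\delta$ by a vector uniformly distributed in its cell. The laws of these stationary random fields are tight in $L^4_{\rm loc}$, so a subsequence converges to a stationary field $w$. Brackets now denote expectations. Second and third moments converge by uniform integrability, and the spectrum of $w$ lies on $|\mathbf k|=2$.

In Eq. (10), drop $\langle\mathcal R^2\rangle$ and apply Fatou's lemma to the next two terms. Since $\Lambda w=2w$, the identity (8) gives $Q[w]=8\langle w^4\rangle-3\langle w^2\Lambda w^2\rangle$. Therefore

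$$
\liminf\frac F{\delta^4}\ge\mathcal L[w]\equiv4\varepsilon_0\langle w^2\rangle+8b_0\langle w^3\rangle+\langle w^2(3-\Lambda)w^2\rangle . \tag{S3}
$$

*Angular decomposition.* Divide the ring into $2N$ equal arcs, with $N$ divisible by 3 and generic orientation. Write $w=\sum_{j=1}^N(z_j+\bar z_j)$, where the $z_j$ are the spectral projections on the arcs of one half of the ring.

We may shrink the arcs slightly to disjoint closed arcs. To see this, note that the projections are built from the transforms $H_\theta$. These are bounded on $L^p$ for $1<p<\infty$, uniformly in $\theta$, by M. Riesz's theorem transferred to stationary fields [16]. For a bounded field $f$, $H_\theta f$ is $L^2$-continuous outside a countable set of angles, and so $L^4$-continuous by interpolation with $L^6$. By density the same holds for $w$. Shrinking thus changes $w$ in $L^4$, and hence $\mathcal L$, arbitrarily little.

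Put $I_j=|z_j|^2$ and $I=\sum_jI_j$. Then

$$
w^2=2I+\sum_j(z_j^2+\text{c.c.})+2\sum_{i<j}(z_iz_j+z_i\bar z_j+\text{c.c.}).
$$

A nonzero vector is a sum of two ring vectors in at most one way, up to order. The displayed terms therefore have disjoint spectra and are orthogonal, as in Zygmund's argument [17]. On them, $\Lambda$ equals $0$, $4$, $4\cos(\theta_{ij}/2)$ and $4\sin(\theta_{ij}/2)$, respectively, up to $O(1/N)$. Here $\theta_{ij}$ is the angle between the arcs.

Three ring vectors sum to zero only at mutual angles $2\pi/3$. The indices accordingly split into triads $\{i,j,l\}$ of directions spaced by $\pi/3$, each contributing twelve terms to $\langle w^3\rangle$. We obtain

$$
\mathcal L\ge\Big\langle8\varepsilon_0I+10I^2+\sum_{i<j}c(\theta_{ij})I_iI_j-96|b_0|\sum_{\rm triads}\sqrt{I_iI_jI_l}\Big\rangle-O(1/N), \tag{S4}
$$

with $c(\theta)=52-32\sqrt{1+|\sin\theta|}$.

*Pointwise minimization.* Let $\alpha=c(\pi/3)/3=12-16/\sqrt3$ and $\beta=32|b_0|/\sqrt3$. For one triad, put $J=I_i+I_j+I_l$ and $X=I_iI_j+I_jI_l+I_lI_i$. Then $0\le X\le J^2/3$ and $\sqrt{I_iI_jI_l}\le X/\sqrt{3J}$. The resulting bound is linear in $X$, so the terms internal to the triad sum to at least $\min\{0,\alpha J^2-\beta J^{3/2}\}$.

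Between different triads, $c\ge52-32\sqrt2>2\alpha$. Let $J_-$ be the total intensity of the triads with $\alpha J^2<\beta J^{3/2}$. The two sums in Eq. (S4) together are at least

$$
\alpha J_-^2+2\alpha J_-(I-J_-)-\beta J_-^{3/2}.
$$

This is concave in $J_-\in[0,I]$, so it is at least $\min\{0,\alpha I^2-\beta I^{3/2}\}$. Letting $N\to\infty$ proves the lower bound in Eq. (13).

*Matching states.* For stripes take $w=2\sqrt I\cos kx$ with $k=2$. For the lattices take $w=2a\sum_{j=1}^3\cos\mathbf k_j\!\cdot\mathbf r$, with $\sum_j\mathbf k_j=0$, $3a^2=I$, $ab_0\le0$ and $|\mathbf k_j|=2+4a\delta$.

The component of $w^2$ at the fundamental wave vectors is $0$ in the first case and $2aw$ in the second. Call the remainder $y$, and set

$$
v=\delta w+2\delta^2(\Lambda-2)^{-1}y .
$$

Then $(\Lambda-2)v=2\delta^2w^2$, so $\mathcal R=O(\delta^3)$. The other terms in Eq. (10), divided by $\delta^4$, converge to the corresponding expression in Eq. (13). This proves Eq. (13).

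### Curvature of the freezing line

The limit in Eq. (13) is negative exactly when $\varepsilon_0<\kappa b_0^2$, where $\kappa=16/(33-8\sqrt3)$. It remains to show that for $\varepsilon_0>\kappa b_0^2$ and small $\delta$, the infimum of $F$ is exactly zero. We must exclude a small gain from sparse modulated patches.

Suppose that, along a sequence $\delta\to0$, a minimizer in some cell has $F<0$. Put $\sigma=\langle v^2\rangle$. By Eq. (S2), the quantities $\langle|\nabla v|^2\rangle$ and $\langle|v|^p\rangle$, $2\le p\le6$, are at most $C\sigma$. The cell average of the GP equation is

$$
\big\langle\psi\,[\,2(1+\varepsilon)u+3(\tfrac12+b)u^2\,]\big\rangle=2\langle u\Lambda v\rangle ,
$$

which gives $|\langle v\rangle|\le C\sigma$ as well.

Choose $\eta>0$ with $\varepsilon_0-\eta>\kappa b_0^2$, and let $F'$ be the functional with $\varepsilon$ lowered by $\eta\delta^2$. Since $|u|\ge|v|$, we have $F'[1+v]\le-\eta\delta^2\sigma$. Equation (13) gives $\inf F'=o(\delta^4)$, so $\sigma=o(\delta^2)$.

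Fix a small $\lambda>0$, and add $M=\lfloor\lambda\delta^2/\sigma\rfloor$ independent random translates $v_i$ of $v$. The functional $F'[1+\sum_iv_i]$ is a polynomial of degree six in the $v_i$. In its expectation, the terms containing a single copy sum to $MF'[1+v]$.

A term containing $j\ge2$ distinct copies is at most $C\sigma^j$, by independence and the moment bounds above. For the dipolar term $\langle v_iv_l\Lambda(v_iv_l)\rangle$ this uses $|\mathbf k+\mathbf k'|\le|\mathbf k|+|\mathbf k'|$. Since there are $O(M^j)$ such terms,

$$
\inf F'\le(-\eta\lambda/2+C\lambda^2)\,\delta^4 .
$$

For small $\lambda$ this contradicts $\inf F'=o(\delta^4)$.

Finally, set $s=-1/3\pm\delta$ and $\gamma=1+s-t\delta^2$. Then $\varepsilon_0=3t/2$ and $b_0=\mp3/4$. The threshold is $t=3\kappa/8$, which is Eq. (14).

## References

[1] L. Tanzi et al., Phys. Rev. Lett. **122**, 130405 (2019); F. Böttcher et al., Phys. Rev. X **9**, 011051 (2019); L. Chomaz et al., Phys. Rev. X **9**, 021012 (2019).

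[2] M. A. Norcia et al., Nature **596**, 357 (2021).

[3] K. Chandrashekara et al., arXiv:2608.20327.

[4] Z.-K. Lu, Y. Li, D. S. Petrov, and G. V. Shlyapnikov, Phys. Rev. Lett. **115**, 075303 (2015); arXiv:1409.7737.

[5] D. S. Petrov, Phys. Rev. Lett. **112**, 103201 (2014).

[6] Y.-C. Zhang, F. Maucher, and T. Pohl, Phys. Rev. Lett. **123**, 015301 (2019).

[7] B. T. E. Ripley, D. Baillie, and P. B. Blakie, arXiv:2308.16416.

[8] M. Lewin and P. T. Nam, arXiv:2310.03495.

[9] D. W. Stroock, *An Introduction to the Theory of Large Deviations* (Springer, 1984); N. Th. Varopoulos, J. Funct. Anal. **63**, 240 (1985).

[10] B. Spivak and S. A. Kivelson, Phys. Rev. B **70**, 155114 (2004).

[11] I. Andrić, V. Bardek, and L. Jonke, arXiv:hep-th/9411136; P. Gérard and E. Lenzmann, arXiv:2208.04105.

[12] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, Eq. 6.576.4.

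[13] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970); C. Josserand, Y. Pomeau, and S. Rica, Phys. Rev. Lett. **98**, 195301 (2007).

[14] E. I. Kats, V. V. Lebedev, and A. R. Muratov, Phys. Rep. **228**, 1 (1993).

[15] M. Aizenman and B. Simon, Commun. Pure Appl. Math. **35**, 209 (1982).

[16] A. P. Calderón, Proc. Natl. Acad. Sci. USA **59**, 349 (1968).

[17] A. Zygmund, Studia Math. **50**, 189 (1974).
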